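\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{propD}{Proposition D}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\begin{center}
{\large \textbf{CAT(0) structures for four-generator and $3$-colourable\\ Artin groups of large type}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that every Artin group of large type with at most four generators acts freely and cocompactly on a $2$-dimensional CAT(0) complex. In arbitrary rank, we prove that an Artin group of large type is CAT(0) if its defining graph is $3$-colourable, or more generally maps to a graph without $4$-cycles. Both results rest on a new non-positively curved complex for the three-generator groups.
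\medskip

\noindent 2020 \textit{Mathematics subject classification.} 20F36, 20F65, 20F67.

\noindent \textit{Key words.} Artin groups, large type, CAT(0) groups, link condition.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer $m_{st}\geq 2$. These data define the Artin group
$$A_\Gamma \coloneqq \langle \ S \ | \ \underbrace{sts\cdots}_{m_{st}} = \underbrace{tst\cdots}_{m_{st}} \ \text{ whenever } s \text{ and } t \text{ are adjacent} \ \rangle,$$
whose rank is $|S|$. One says that $A_\Gamma$ has large type if all the labels $m_{st}$ are at least $3$.

A group is CAT(0) if it acts properly and cocompactly by isometries on a CAT(0) space. Charney asked which Artin groups have this property (\cite{Cha}, Problem 4). Right-angled Artin groups do (\cite{CD}), and it was conjectured that all Artin groups do (see \cite{Hae}). A recent preprint gives a counterexample of rank $116$ (\cite{Ope}). That group contains large braid groups and has many commuting generators, so the following case of the conjecture is unaffected:

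\begin{ques} \label{Ques} Is every Artin group of large type CAT(0)?
\end{ques}

\noindent Huang and Osajda proved that these groups are systolic (\cite{HO}), which is a combinatorial analogue of being CAT(0). Question \ref{Ques} itself is known to have a positive answer in the following situations:
\\$\bullet$ The rank is at most $3$ (Brady and McCammond, \cite{BM}, Theorem 4).
\\$\bullet$ The graph $\Gamma$ has no triangle (\cite{BM}, Theorem 6).
\\$\bullet$ The edges of $\Gamma$ can be oriented so that every triangle is a directed cycle and no $4$-cycle alternates between sources and sinks (\cite{BM}, Theorem 7). The group is then the fundamental group of a finite non-positively curved complex of equilateral triangles.
\\$\bullet$ All the labels are at least $5$ (Haettel, \cite{Hae}). Related $3$-dimensional complexes had been used by Brady and Crisp (\cite{BC}).

The orientation criterion applies to every graph on four vertices except the complete graph $K_4$, where it fails. It also fails for the $1$-skeleton of an octahedron. The same orientations are required for the Garside structures of Haettel and Huang (\cite{HH}). The construction of \cite{Hae} needs no orientation, but its author points out that it cannot accommodate a triangle with labels $(3,3,3)$. Thus rank $4$ has been the first unsettled case of Question \ref{Ques} since \cite{BM}. Our first result settles it:

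\begin{thmA} Every Artin group of large type and rank at most $4$ is the fundamental group of a finite non-positively curved $2$-complex made of equilateral triangles. In particular, it is CAT(0).
\end{thmA}

\noindent The simplest new example is the group on four generators in which every pair satisfies the braid relation $sts=tst$.

Our second result holds in every rank, and replaces orientations by colourings. A morphism of graphs is a map between vertex sets that sends adjacent vertices to adjacent (hence distinct) vertices. It does not have to respect labels.

\begin{thmB} Let $A_\Gamma$ be an Artin group of large type. Suppose that $\Gamma$ admits a morphism to a simplicial graph containing no $4$-cycle as a subgraph. Then $A_\Gamma$ is the fundamental group of a finite non-positively curved piecewise Euclidean complex of dimension at most $5$. In particular, it is CAT(0).
\end{thmB}

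A $3$-colouring is a morphism to a triangle, so Theorem B covers the octahedron and all complete tripartite graphs, with arbitrary labels at least $3$. By the theorem of Brooks (\cite{Bro}), a connected graph whose vertices have valence at most $3$ is either $3$-colourable or isomorphic to $K_4$. As a wedge of non-positively curved complexes is non-positively curved, the two theorems together give:

\begin{corC} An Artin group of large type is CAT(0) if its defining graph is $3$-colourable, or if every vertex of that graph has valence at most $3$.
\end{corC}

\noindent We do not answer Question \ref{Ques} in general. For example, our results say nothing about the complete graph on five vertices with all labels $3$.

We start from the complexes that Brady and McCammond associate with the edges of $\Gamma$. They glue these complexes along circles, and orientations enter through the choice of those circles. We glue them along annuli instead. In rank $3$ this produces a complex in which the three pieces overlap in a regular hexagon and play symmetric roles. Theorem A follows by assembling two such complexes in shifted positions.

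For Theorem B, we build one complex for each clique of $\Gamma$, and we connect these complexes using cubes. The cubes are arranged as in the clique-cube complex of Godelle and Paris (\cite{GP}, \cite{CMW}). Curvature is then controlled by the following relative version of the flag criterion of Gromov (\cite{Gro}):

\begin{propD} Let $C$ be a complete CAT(0) space and let $\Sigma$ be a finite flag complex. For each vertex $w$ of $\Sigma$, let $C_w\subseteq C$ be a non-empty closed convex subset, with closest point projection $\pi_w$. Assume that $\pi_w(C_{w'})\subseteq C_{w'}$ whenever $w$ and $w'$ are adjacent. For a simplex $\sigma$ put $C_\sigma\coloneqq\bigcap_{w\in\sigma}C_w$, with $C_\emptyset\coloneqq C$. Then the union
$$X(\Sigma)\coloneqq\bigcup_{\sigma} \ C_\sigma\times[0,\infty)^\sigma \ \subseteq \ C\times\R^{\Sigma^{(0)}},$$
with the length metric obtained by gluing the $\ell^2$-product metrics, is a complete CAT(0) space.
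\end{propD}

Section 2 collects what we need about links. Section 3 introduces the complexes of rank $2$ and $3$ and describes their links. We prove Theorem A in Section 4. Proposition D and Theorem B are proved in Section 5, which does not depend on Section 4.

\section{Preliminaries}

Our reference for CAT(0) geometry is \cite{BH}. In a finite piecewise Euclidean complex $Y$, a small neighbourhood of a point $y$ is isometric to a neighbourhood of the apex in the Euclidean cone over the link $Lk_Y(y)$. The complex is non-positively curved if and only if all these cones are CAT(0), if and only if the links of the vertices are CAT(1) (\cite{BH}, II.3.14 and II.5.2). Its universal cover is then CAT(0) (\cite{BH}, II.4.1). We also use that gluing two CAT(0) spaces along isometric complete convex subspaces gives a CAT(0) space (\cite{BH}, II.11.1).

If $Y$ is made of equilateral triangles, its links are graphs whose edges have angular length $\pi/3$. In such a graph, $d$ will always denote the distance between vertices \emph{counted in edges}. The graph is CAT(1) exactly when its girth is at least $6$.

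\begin{defi} Let $L$ be a graph of girth at least $6$.
\\$\bullet$ A subgraph $L_1$ is \textbf{convex} if it contains every non-backtracking path of length at most $2$ whose endpoints lie in $L_1$. In that case $\Cone(L_1)$ is a closed convex subset of $\Cone(L)$.
\\$\bullet$ Two convex subgraphs $L_1$ and $L_2$ are \textbf{orthogonal} if no edge of $L$ joins a vertex of $L_1\setminus L_2$ to a vertex of $L_2\setminus L_1$.
\\$\bullet$ A \textbf{theta graph} consists of two vertices, its \textbf{poles}, joined by at least two paths of length $3$ with disjoint interiors. A $6$-cycle is an example.
\end{defi}

\begin{lemma} \label{LemGraphs} Let $L$ and $L'$ be graphs of girth at least $6$.
\\(1) A theta subgraph $\Theta\subseteq L$ is convex, and distances between its vertices are the same in $\Theta$ and in $L$.
\\(2) Gluing $L$ and $L'$ along a common theta subgraph gives a graph of girth at least $6$, and does not change the distances between vertices of $L$.
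\\(3) Attaching to $L$ a new path of length $k$ between two vertices at distance at least $6-k$ gives a graph of girth at least $6$. If $k=3$ and the two vertices are at distance $3$, the distances between vertices of $L$ do not change.
\end{lemma}

\noindent \textbf{Proof:} (1) Any two vertices of $\Theta$ are joined in $\Theta$ by a path of length at most $3$. Two different non-backtracking paths of $L$ with the same endpoints have total length at least $6$. Both assertions follow.

(2) An embedded cycle contained in neither graph makes an excursion from the theta subgraph into each of them, and each excursion has length at least $3$ by (1). Again by (1), an excursion into $L'$ can be replaced by a path of the theta subgraph that is no longer.

(3) An embedded cycle meeting the interior of the new path contains it, together with a path of $L$ between its endpoints. In the second assertion, the new path can be replaced by a path of $L$ of the same length.
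\hfill\(\Box\)

\begin{lemma} \label{LemProj} Let $L_1$ and $L_2$ be orthogonal convex subgraphs of a finite graph $L$ of girth at least $6$. Then the closest point projection of $\Cone(L)$ onto $\Cone(L_1)$ maps $\Cone(L_2)$ into itself.
\end{lemma}

\noindent \textbf{Proof:} Consider a point on the ray through $u\in L_2\setminus L_1$. If the angular distance from $u$ to $L_1$ is at least $\pi/2$, the point projects to the apex. Otherwise it projects to the ray through a point $v\in L_1$ closest to $u$. This point $v$ is a vertex, and we must show that $v\in L_2$.

If $u$ is interior to an edge containing $v$, that edge belongs to $L_2$ and we are done. If not, the shortest path from $u$ to $v$ ends with a whole edge $[v',v]$. Its angular length is less than $\pi/2$, so either $v'=u$ or $u$ is interior to an edge containing $v'$. In both cases $v'\in L_2\setminus L_1$, and orthogonality gives $v\in L_2$.
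\hfill\(\Box\)

\section{Complexes of rank 2 and 3}

From now on all labels are at least $3$. For a set $T$ of pairwise adjacent generators, we write $A_T$ for the Artin group of the complete labelled graph on $T$.

\subsection{The dihedral complex}

Let $s,t$ be adjacent generators and put $m\coloneqq m_{st}$. Choose unit vectors $e_s,e_t$ of the Euclidean plane making an angle $2\pi/3$, and write $(x,y)$ for the point $xe_s+ye_t$. The integer points are the vertices of a tiling by unit equilateral triangles. Consider the band
$$B\coloneqq\{(x,y) \ | \ |x-y|\leq 1\}$$
and its glide reflection $\tau(x,y)\coloneqq(y+1,x+1)$.

\begin{defi} The \textbf{dihedral complex} $M_{st}$ is obtained by attaching $B/\langle\tau^m\rangle$ to the \textbf{singular circle} $\R/2\Z$ along the $\tau$-invariant map
$$\partial B\to\R/2\Z, \qquad (h,h+1)\mapsto h, \qquad (h+1,h)\mapsto h+1.$$
A segment crossing $B$ in the direction $e_s$ has length $2$, and its endpoints are identified in $M_{st}$. We call its image an \textbf{$s$-circle}, and we orient it by $e_s$. At a point of such a circle, $s^+$ and $s^-$ denote the forward and backward directions. The $t$-circles are defined in the same way.
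\end{defi}

Up to scaling and a change of triangulation, this is the complex of \cite{BM} for a single edge. The boundary of $B/\langle\tau^m\rangle$ covers the singular circle with degree $m$. So the link of a singular point is a theta graph with $m$ paths, and every other link is a circle of length $2\pi$. The translations by $(h,h)$, for $h\in\R$, induce isometries of $M_{st}$.

We cut $M_{st}$ into the following pieces, whose union is a fundamental domain for $\tau^m$ (see Figure \ref{FigBand}):
\\$\bullet$ The regular hexagon $H\coloneqq B\cap\{|x|\leq 1,\ |y|\leq 1\}$.
\\$\bullet$ Two \textbf{$s$-ears}: the triangle with vertices $(1,0),(1,1),(2,1)$, and its negative.
\\$\bullet$ Two \textbf{$t$-ears}: the triangle with vertices $(0,1),(1,1),(1,2)$, and its negative.
\\$\bullet$ The polygon $P_{st}\coloneqq B\cap\{1\leq x\leq m-1,\ 1\leq y\leq m-1\}$.

\begin{figure}[H]
\centering
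\begin{tikzpicture}[x={(0.7cm,-1.212cm)},y={(0.7cm,1.212cm)}]
\draw[fill=black!8] (1,0)--(1,1)--(0,1)--(-1,0)--(-1,-1)--(0,-1)--cycle;
\draw[fill=red!20] (1,0)--(1,1)--(2,1)--cycle;
\draw[fill=red!20] (-1,0)--(-1,-1)--(-2,-1)--cycle;
\draw[fill=blue!20] (0,1)--(1,1)--(1,2)--cycle;
\draw[fill=blue!20] (0,-1)--(-1,-1)--(-1,-2)--cycle;
\draw (1,1)--(2,1)--(3,2)--(3,3)--(2,3)--(1,2)--cycle;
\draw[->,very thick,red] (-1,0)--(1,0) node[below] {$e_s$};
\draw[->,very thick,blue] (0,-1)--(0,1) node[above] {$e_t$};
\node at (-0.55,-0.55) {$H$};
\node at (2,2) {$P_{st}$};
\end{tikzpicture}
\caption{The pieces of $M_{st}$ for $m=4$. The $s$-ears and the $s$-circle through the centre are red. The $t$-ears and the $t$-circle through the centre are blue.}
\label{FigBand}
\end{figure}

\begin{rem} \label{RemAnnulus} The hexagon and the two $s$-ears form a fundamental domain for the flat annulus
$$U_s\coloneqq(H+\R e_s)\,/\,2\Z e_s.$$
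This annulus depends only on $H$ and $e_s$. It is obtained from $H$ by identifying the vertices $e_s$ and $-e_s$, and then attaching each $s$-ear along two of its sides. We call the third side of an ear its \textbf{free side}. The complex $M_{st}$ is obtained by performing this operation on $H$ for both $s$ and $t$, and then attaching $P_{st}$.
\end{rem}

\begin{lemma} \label{LemDihedral} (1) The image of $H$ and the four ears deformation retracts onto the wedge of the $s$-circle and the $t$-circle through the centre of $H$. Attaching $P_{st}$ imposes the relation $sts\cdots=tst\cdots$ of length $m$ on these loops. In particular $\pi_1(M_{st})=A_{\{s,t\}}$.
\\(2) Let $o\in M_{st}$ be the image of $(0,1)$. In the link of $o$, the directions of the $s$-circle $\{y=1\}$ and of the $t$-circle $\{x=0\}$ satisfy
$$d(s^+,s^-)=d(t^+,t^-)=d(s^-,t^+)=3, \qquad d(s^+,t^+)=d(s^-,t^-)=2, \qquad d(s^+,t^-)=1.$$
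\end{lemma}

\noindent \textbf{Proof:} (1) Collapse each ear from its free side, then retract $H$ onto the two diameters. The singular circle is the union of two sides of $H$. The side from $(-1,0)$ to $(0,1)$ is homotopic to the second half of $s$ followed by the first half of $t$. The side from $(0,-1)$ to $(1,0)$ is homotopic to the second half of $t$ followed by the first half of $s$. The relation imposed by $P_{st}$ equates the two paths
$$(0,0)\to(1,0)\to(m,m-1)\to(m,m) \quad\text{and}\quad (0,0)\to(0,1)\to(m-1,m)\to(m,m).$$
Each consists of half a circle, then $m-1$ singular edges, then half a circle. So they read $sts\cdots$ and $tst\cdots$, with $m$ letters each.

(2) The points $(0,1)$, $(2,1)$ and $(0,-1)$ all map to $o$. They are distinct modulo $\tau^m$, which changes $x+y$ by $2m\geq 6$. Hence they give three different paths of the theta graph. The first contains $s^+$ and $t^-$, the second contains $s^-$, and the third contains $t^+$. The vertices $s^+,t^+$ are adjacent to the pole $e_s+e_t$, and $s^-,t^-$ are adjacent to the other pole. The distances follow.
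\hfill\(\Box\)

\begin{rem} \label{RemBase} When a point moves in $B$, the $s$-circle and the $t$-circle through it move continuously. So these two circles represent the standard generators of $\pi_1(M_{st})$ for every choice of base point in $B$.
\end{rem}

\subsection{The hexagonal complex}

Let $a,b,c$ be pairwise adjacent generators. Choose unit vectors with $e_a+e_b+e_c=0$, and let $H$ be the hexagon with vertices $\pm e_a,\pm e_b,\pm e_c$. Any two of these three vectors are as in the previous subsection, and give this same hexagon.

\begin{defi} The \textbf{hexagonal complex} $N_{abc}$ is obtained from $H$ as follows. For each $s\in\{a,b,c\}$, identify $e_s$ and $-e_s$ to a single vertex $v_s$ and attach the two $s$-ears, as in Remark \ref{RemAnnulus}. Then attach $P_{ab}$, $P_{bc}$ and $P_{ac}$.
\end{defi}

By Lemma \ref{LemDihedral}.(1) we have $\pi_1(N_{abc})=A_{\{a,b,c\}}$, the generators being the three diameters of $H$. The natural map $M_{bc}\to N_{abc}$ sends the two points $\pm e_a$ to $v_a$, and identifies no other pair of points. The same holds after permuting the generators.

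Every vertex other than $v_a,v_b,v_c$ is interior to $H$ or to a polygon, so its link is a $6$-cycle. By symmetry it remains to describe the link $L$ of $v_a$. The pieces contribute to it as follows.
\\$\bullet$ \underline{The hexagon:} Name each edge of $H$ at $\pm e_a$ after its direction, writing $s^\pm$ for $\pm e_s$. The corner $e_a$ gives a path $(b^+,a^-,c^+)$, and the corner $-e_a$ gives a path $(b^-,a^+,c^-)$.
\\$\bullet$ \underline{The $a$-ears:} They give edges $(b^+,c^-)$ and $(b^-,c^+)$. This closes up the $6$-cycle
$$Z^0\coloneqq(a^+,b^-,c^+,a^-,b^+,c^-).$$
$\bullet$ \underline{The $b$-ears and the $c$-ears:} They give edges $(c^\pm,u_b^\pm)$ and $(b^\pm,u_c^\pm)$ respectively. The four new vertices $u_b^\pm,u_c^\pm$ come from the free sides.
\\$\bullet$ \underline{The polygons $P_{ab}$ and $P_{ac}$:} The first completes $Z^0$ and the edges $(c^\pm,u_b^\pm)$ to the link $\Theta_b$ of $v_a$ in $M_{ab}$. This is a theta graph with poles $c^+,c^-$. In the same way, $M_{ac}$ gives a theta graph $\Theta_c$ with poles $b^+,b^-$. We have $\Theta_b\cap\Theta_c=Z^0$.
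\\$\bullet$ \underline{The polygon $P_{bc}$:} It has two corners of angle $2\pi/3$ at $v_a$, which give paths $(u_b^\pm,r^\pm,u_c^\pm)$. The link of the point $\pm e_a$ in $M_{bc}$ is the $6$-cycle
$$Z^\pm\coloneqq(a^\mp,c^\pm,u_b^\pm,r^\pm,u_c^\pm,b^\pm).$$
So $r^\pm$ is the direction that prolongs the diameter of $H$ beyond $\pm e_a$ in $M_{bc}$.

\begin{lemma} \label{LemLink} (1) The graph $L$ has girth at least $6$. Hence $N_{abc}$ is non-positively curved.
\\(2) We have $d(a^+,a^-)=3$, $d(r^\pm,a^\mp)=3$ and $d(r^\pm,a^\pm)\geq 4$.
\\(3) The subgraphs $\Theta_b,\Theta_c,Z^+,Z^-$ are convex. Each of $\Theta_b$ and $\Theta_c$ is orthogonal to the other three.
\end{lemma}

\noindent \textbf{Proof:} (1) The graph $\Theta_b\cup\Theta_c$ has girth at least $6$ by Lemma \ref{LemGraphs}.(2). In that graph, a path from $u_b^+$ to $u_c^+$ first meets $Z^0$ at $c^+$ or $c^-$, after at least $1$ or $2$ edges respectively. It last meets $Z^0$ at $b^+$ or $b^-$, with at least $1$ or $2$ edges remaining. Since $d(c^\pm,b^\pm)=2$ and $d(c^\pm,b^\mp)=1$, the path has length at least $4$. By Lemma \ref{LemGraphs}.(3), we may attach the path through $r^+$.

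The same computation applies to the paths from $u_b^-$ to $u_c^-$ that avoid $r^+$. An embedded one that passes through $r^+$ also contains $u_b^+$ and $u_c^+$, so it has length at least $4$ as well. Thus we may attach the path through $r^-$, and we obtain $L$.

(2) The equalities hold in the cycles $Z^0$ and $Z^\pm$, hence in $L$ by Lemma \ref{LemGraphs}.(1). The neighbours of $r^+$ are $u_b^+,u_c^+$, and the neighbours of $a^+$ are $b^-,c^-$. No vertex of the first pair is equal or adjacent to a vertex of the second. So $d(r^+,a^+)\geq 4$, and the other sign is symmetric.

(3) Convexity follows from Lemma \ref{LemGraphs}.(1). Every edge of $L$ lies in $\Theta_b$, lies in $\Theta_c$, or contains $r^+$ or $r^-$. So $\Theta_b$ and $\Theta_c$ are orthogonal. The vertices of $Z^+\setminus\Theta_b$ are $r^+$ and $u_c^+$. They have a single neighbour outside $Z^+$, namely the second interior vertex of the path of $\Theta_c$ through $u_c^+$. That vertex is not in $\Theta_b$, so $\Theta_b$ and $Z^+$ are orthogonal. The remaining pairs are symmetric.
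\hfill\(\Box\)

\section{Artin groups of rank 4}

In this section $\Gamma$ is the complete graph on $\{a,b,c,d\}$.
\bigskip

\noindent \textbf{Strategy:} Gluing $N_{acd}$ and $N_{bcd}$ along $M_{cd}$ accounts for all the relations except the one between $a$ and $b$. We first slide the two hexagons apart in $M_{cd}$, so that $v_a$ and $v_b$ are joined by a short segment. We then bring in $M_{ab}$ by means of two cylinders and a single triangle based on that segment. The distances in Lemma \ref{LemDihedral}.(2) and Lemma \ref{LemLink}.(2) leave exactly enough room for the three corners of this triangle.
\bigskip

Subdivide every unit triangle into four triangles of side $1/2$. Let $p(h)\in M_{cd}$ be the image of $h(e_c+e_d)$, so that $p(h)=p(h')$ if and only if $h-h'\in m_{cd}\Z$. Precomposing the natural maps with translations of the band, we obtain cellular maps
$$j_b:M_{cd}\to N_{bcd}, \qquad j_a:M_{cd}\to N_{acd}$$
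that send $p(1)$ and $p(-3/2)$, respectively, to the centre of the hexagon. Then $j_b$ sends $p(0)$ and $p(2)$ to $v_b$, while $j_a$ sends $p(-5/2)$ and $p(-1/2)$ to $v_a$. These four points of $M_{cd}$ are distinct, because $m_{cd}$ is an integer and is at least $3$. Both $e_a$ and $e_b$ are equal to $-(e_c+e_d)$. Hence $p(0)$ is the corner $e_b$ of the first hexagon, and $p(-1/2)$ is the corner $-e_a$ of the second.

\begin{defi} \label{DefW} Let $W_0$ be the quotient of $N_{acd}\sqcup N_{bcd}$ by the relations $j_a(x)\sim j_b(x)$, for $x\in M_{cd}$. The image of $p([-1/2,0])$ is an edge from $v_a$ to $v_b$, which we call the \textbf{bridge}. Its direction is $r^-$ at $v_a$ and $r^+$ at $v_b$.

Let $o\in M_{ab}$ and the two circles through $o$ be as in Lemma \ref{LemDihedral}.(2), with $(s,t)=(b,a)$. For $s\in\{a,b\}$, let $Q_s$ be a flat cylinder of circumference $2$, made of one row of eight triangles of side $1/2$. The complex $W$ is obtained from $W_0\sqcup M_{ab}$ in three steps:
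\\(1) Attach one boundary circle of $Q_b$ to the loop of $N_{bcd}$ formed by the diameter $b$, and the other to the $b$-circle through $o$, with parallel orientations. Do this so that an interior edge $\epsilon_b$ of $Q_b$ joins $v_b$ to $o$ and makes an angle $\pi/3$ with $b^+$ at $v_b$. It then makes an angle $\pi/3$ with $b^-$ at $o$.
\\(2) Attach $Q_a$ in the same way, except that the interior edge $\epsilon_a$ joining $v_a$ to $o$ makes an angle $\pi/3$ with $a^-$ at $v_a$. It then makes an angle $\pi/3$ with $a^+$ at $o$.
\\(3) Attach an equilateral triangle $\Delta$ of side $1/2$ along the bridge, $\epsilon_b$ and $\epsilon_a$.
\end{defi}

\begin{lemma} \label{LemPiW} The fundamental group of $W$ is $A_\Gamma$.
\end{lemma}

\noindent \textbf{Proof:} One can build $W_0$ from $M_{cd}$ as follows. First identify $p(0)$ with $p(2)$, and $p(-5/2)$ with $p(-1/2)$. The four points are distinct, so this adds two free generators $b$ and $a$, represented by the two diameters. Next attach the $a$-ears and the $b$-ears, which does not change the homotopy type. Finally attach $P_{ac},P_{ad},P_{bc},P_{bd}$. By Lemma \ref{LemDihedral}.(1), these polygons impose the corresponding Artin relations on loops based at $p(-3/2)$ or $p(1)$. Move both base points to $p(0)$ along $p([-3/2,1])$. By Remark \ref{RemBase}, the loops $c$ and $d$ coming from the two hexagons then agree. Hence
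$$\pi_1(W_0,v_b)=A_{\{a,c,d\}}*_{A_{\{c,d\}}}A_{\{b,c,d\}},$$
where $b$ is the diameter loop at $v_b$, and $a$ is the diameter loop at $v_a$ conjugated by the bridge.

Let $a',b'$ be the standard generators of $\pi_1(M_{ab},o)$, transported to $v_b$ along $\epsilon_b$. Steps (1) and (2) add these generators with their relation, together with the loop $\delta$ formed by the bridge, $\epsilon_a$ and $\epsilon_b$. They impose the relations $b=b'$ and $a=\delta a'\delta^{-1}$. Step (3) kills $\delta$, which leaves the standard presentation of $A_\Gamma$.
\hfill\(\Box\)

\begin{lemma} \label{LemCurvW} The complex $W$ is non-positively curved.
\end{lemma}

\noindent \textbf{Proof:} We follow the links through the construction.

\underline{The complex $W_0$.} The link of a vertex outside the image of $M_{cd}$ is a link of $N_{acd}$ or $N_{bcd}$. At any other vertex different from $v_a$ and $v_b$, a link of $N_{acd}$ is glued to a link of $N_{bcd}$ along a link of $M_{cd}$, which is a theta graph. At $v_b$, the links of $j_a(p(0))$ and $j_a(p(2))$ in $N_{acd}$ are glued to the link of $v_b$ in $N_{bcd}$, along the $6$-cycles $Z^+$ and $Z^-$ respectively. The situation at $v_a$ is symmetric. By Lemma \ref{LemLink}.(1) and Lemma \ref{LemGraphs}.(2), all these links have girth at least $6$. Moreover, the distances of Lemma \ref{LemLink}.(2) remain valid at $v_a$ and $v_b$.

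\underline{The cylinders.} Each boundary vertex of $Q_a$ or $Q_b$ adds to some link a path of length $3$ between the two directions of the attaching loop. These directions are at distance $3$. At $v_a$ and $v_b$ for the loops based there, and at $o$, this follows from Lemmas \ref{LemLink}.(2) and \ref{LemDihedral}.(2). In all other cases they are opposite vertices of a $6$-cycle. By Lemma \ref{LemGraphs}.(3), the girth remains at least $6$ and the existing distances do not change.

\underline{The triangle $\Delta$.} It adds one edge to each of the links of the three distinct vertices $v_a$, $v_b$ and $o$. It suffices to check that each of these edges joins vertices at distance at least $5$. We denote the directions of $\epsilon_a$ and $\epsilon_b$ by the same letters.

At $v_b$, the vertex $\epsilon_b$ lies on the path added by $Q_b$, one edge from $b^+$ and two edges from $b^-$. So
$$d(r^+,\epsilon_b)=\min\{d(r^+,b^+)+1,\ d(r^+,b^-)+2\}\geq\min\{4+1,\ 3+2\}=5.$$
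At $v_a$ all signs are reversed, and we get $d(r^-,\epsilon_a)\geq 5$. At $o$, a path from $\epsilon_a$ to $\epsilon_b$ leaves the path added by $Q_a$ through $a^+$ or $a^-$, and enters the path added by $Q_b$ through $b^+$ or $b^-$. By Lemma \ref{LemDihedral}.(2), its length is at least one of the numbers
\begin{align*}
1+d(a^+,b^-)+1&=5, & 1+d(a^+,b^+)+2&=5,\\
2+d(a^-,b^-)+1&=5, & 2+d(a^-,b^+)+2&=5.
\end{align*}
Thus every vertex link of $W$ has girth at least $6$.
\hfill\(\Box\)

\begin{thmA} Every Artin group of large type and rank at most $4$ is the fundamental group of a finite non-positively curved $2$-complex made of equilateral triangles. In particular, it is CAT(0).
\end{thmA}

\noindent \textbf{Proof of Theorem A:} For the graph $K_4$, this is the content of Lemmas \ref{LemPiW} and \ref{LemCurvW}. Any other graph on at most four vertices is a subgraph of the union of two triangles along an edge. Orient both triangles as directed cycles. The only $4$-cycle then has one source and one sink, so (\cite{BM}, Theorem 7), recalled in the introduction, applies.
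\hfill\(\Box\)

\section{Coloured defining graphs}

\noindent \textbf{Strategy:} In the hexagonal complex each generator is a diameter of $H$. Given a colouring, we would like generators of the same colour to share a diameter. This cannot be done in a single $2$-complex, as these generators would become equal. However, the generators of a clique have different colours, so it can be done one clique at a time. We will place the resulting complexes at the vertices of a cube complex, and check curvature with Proposition D.

\subsection{A relative flag criterion}

\noindent \textbf{Proof of Proposition D:} We argue by induction on the number of vertices of $\Sigma$. If there are none, then $X(\Sigma)=C$. Otherwise, fix a vertex $w$. Let $\Sigma'$ be the full subcomplex on the other vertices, and let $\Sigma_w\subseteq\Sigma'$ be the link of $w$. By induction, $X(\Sigma')$ is a complete CAT(0) space. Consider its subspace
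$$X_w\coloneqq\bigcup_{\sigma\in\Sigma_w}C_{\sigma\cup\{w\}}\times[0,\infty)^\sigma,$$
where the empty simplex is included. The space $X(\Sigma)$ is obtained by gluing $X_w\times[0,\infty)$ to $X(\Sigma')$ along $X_w\times\{0\}$. So it suffices to show that $X_w$ is closed and convex.

For $(x,\lambda)\in X(\Sigma')$ put $\rho(x,\lambda)\coloneqq(\pi_w(x),\bar\lambda)$, where $\bar\lambda$ is obtained from $\lambda$ by setting to zero the coordinates of the vertices not adjacent to $w$. Let $\sigma$ be a simplex of $\Sigma'$, and let $\bar\sigma$ be the set of its vertices that are adjacent to $w$. Since $\Sigma$ is flag, $\bar\sigma$ is a simplex of $\Sigma_w$. The hypothesis on projections gives $\pi_w(C_\sigma)\subseteq C_{\bar\sigma\cup\{w\}}$. Thus $\rho$ restricts to a $1$-Lipschitz map
$$C_\sigma\times[0,\infty)^\sigma\longrightarrow C_{\bar\sigma\cup\{w\}}\times[0,\infty)^{\bar\sigma}.$$
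It follows that $\rho$ is a $1$-Lipschitz retraction of $X(\Sigma')$ onto $X_w$. In particular $X_w$ is closed. The image under $\rho$ of a geodesic between two points of $X_w$ is a path between the same points that is no longer. By uniqueness of geodesics, $X_w$ is convex.
\hfill\(\Box\)

\subsection{The complex of a clique}

Fix a morphism $\kappa:\Gamma\to\Lambda$, where $\Lambda$ has no $4$-cycle. We may assume that $\Lambda$ is finite and, after adding edges, that it has no isolated vertex. Each edge of $\Lambda$ lies in at most one triangle. If an edge lies in none, we add a new vertex adjacent to its two endpoints, which creates no $4$-cycle. So we may assume that \emph{each edge of $\Lambda$ lies in exactly one triangle}. We call the vertices of $\Lambda$ \textbf{colours}. Cliques of $\Gamma$ are allowed to be empty. They have at most three elements, since $\Lambda$ does not contain $K_4$.

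\begin{defi} For each triangle of $\Lambda$ take a copy of $H$, and label its three oriented diameters by the three colours of the triangle. Let $K$ be the complex obtained by identifying all the centres, and all the diameters of the same colour. It is a cone, hence contractible.

For a clique $T$ of $\Gamma$, the complex $Y_T$ is obtained from $K$ as follows:
\\$\bullet$ For each $s\in T$, identify the two ends of the diameter of colour $\kappa(s)$. Then attach two $s$-ears to every hexagon containing that diameter, as in Remark \ref{RemAnnulus}.
\\$\bullet$ For each pair $\{s,t\}\subseteq T$, attach $P_{st}$ using the unique hexagon that contains the diameters $\kappa(s)$ and $\kappa(t)$.

The open cells of $K$ have \textbf{type} $\emptyset$, those added with an $s$-ear have type $\{s\}$, and those added with $P_{st}$ have type $\{s,t\}$.
\end{defi}

For $R\subseteq T$ there is a natural map $Y_R\to Y_T$. Its image is the union of the cells whose type is contained in $R$. It identifies the two ends of the diameter $\kappa(s)$ for each $s\in T\setminus R$, and no other pair of points. In particular it is injective on links. By Lemma \ref{LemDihedral}.(1) we have $\pi_1(Y_T)=A_T$, and these maps send generators to generators.

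\begin{defi} Let $y\in Y_T$ and $s\in T$. An \textbf{$s$-sheet} at $y$ is a preimage $w$ of $y$ in $Y_{T\setminus\{s\}}$. We denote by $L_w\subseteq Lk_{Y_T}(y)$ the image of its link. There are zero, one or two $s$-sheets at $y$.
\end{defi}

\begin{lemma} \label{LemSheets} Let $T$ be a clique and let $y\in Y_T$.
\\(1) The link of $y$ is CAT(1).
\\(2) For every sheet $w$ at $y$, the subgraph $L_w$ is convex. If $w$ is an $s$-sheet and $w'$ is a $t$-sheet with $s\neq t$, then $L_w$ and $L_{w'}$ are orthogonal.
\\(3) Let $I\subseteq T$ be non-empty. Sending a preimage $y'\in Y_{T\setminus I}$ of $y$ to its images $(w_s)_{s\in I}$ in the complexes $Y_{T\setminus\{s\}}$ is a bijection onto the set of choices of one $s$-sheet for each $s\in I$. The link of $y'$ is $\bigcap_{s\in I}L_{w_s}$.
\end{lemma}

\noindent \textbf{Proof:} We begin with (3). If the type of $y$ meets $I$, both sets are empty. Otherwise both have one element, unless $y$ is the image of the ends of the diameter $\kappa(s)$ for some $s\in I$. Such an $s$ is unique, and both sets are then in bijection with these two ends. In every case the link of $y'$ is formed by the cells at $y$ whose type misses $I$, restricted to the chosen end if there is one. This is the stated intersection.

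We prove (1) and (2) according to the position of $y$.

\underline{Case 1: $y$ is the centre of $K$.} The link has two vertices $i^+,i^-$ for each colour $i$, and an edge $(i^+,j^-)$ whenever $i$ and $j$ are adjacent. It is bipartite and simplicial, and a $4$-cycle in it would give a $4$-cycle in $\Lambda$. So its girth is at least $6$. Every $L_w$ is the whole link.

\underline{Case 2: $y$ is neither the centre nor an end of a diameter.} If $y$ is interior to a triangle or to a polygon $P_{st}$, the link is a circle of length $2\pi$ and every $L_w$ is the whole link. Otherwise $y$ is interior to an edge. The link then consists of two poles joined by arcs of length $\pi$, which we subdivide into three edges each. Every $L_w$ consists of the poles and of some of these arcs. Both assertions follow.

\underline{Case 3: $y$ is an end of the diameter of colour $i$.} Let $T'$ be the set of elements of $T$ whose colour is equal or adjacent to $i$. The elements of $T\setminus T'$ contribute no cell at $y$ and their sheets give the whole link, so we may assume that $T=T'$. Then $\{i\}\cup\kappa(T)$ is contained in a triangle of $\Lambda$. Let $H$ be the corresponding hexagon.

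Suppose first that $T=\{a,b,c\}$, with $\kappa(a)=i$. The only hexagon that contains the diameter $i$ together with $\kappa(b)$ or $\kappa(c)$ is $H$. So the link of $y$ is the graph $L$ of Lemma \ref{LemLink}, with two additional paths of length $3$ from $a^+$ to $a^-$ for each other hexagon containing the diameter $i$. The middle edge of an additional path comes from an $a$-ear, and its other two edges come from $K$. Since $d(a^+,a^-)=3$, the girth is at least $6$. The subgraphs $L_w$ are the following:
\\$\bullet$ For the $c$-sheet, $\Theta_b$ together with all the additional paths.
\\$\bullet$ For the $b$-sheet, $\Theta_c$ together with all the additional paths.
\\$\bullet$ For the two $a$-sheets, $Z^\pm$ together with the edges of the additional paths that contain $a^\mp$.

The interior vertices of the additional paths have valence $2$, and $a^\pm\notin Z^\pm$. Hence convexity follows from Lemma \ref{LemLink}.(3). The new vertices all belong to the first two subgraphs. Therefore a vertex that lies in one of the four subgraphs, but not in a given one of the first two, is a vertex of $L$ different from $a^+$ and $a^-$. Such a vertex has no new neighbour, so orthogonality also follows from Lemma \ref{LemLink}.(3).

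If $T$ has fewer than three elements, complete it with auxiliary generators of the missing colours of $H$, using the label $3$ for the new pairs. By (3), the link of $y$ is a subgraph $L'$ of the link just described, and the subgraphs $L_w$ are the intersections of $L'$ with the subgraphs listed above. The bound on the girth, convexity and orthogonality are all preserved by intersecting with $L'$.
\hfill\(\Box\)

\subsection{Assembling the cliques}

For cliques $R\subseteq T$ of $\Gamma$, consider the cube
$$F(R,T)\coloneqq\{\lambda\in[0,1]^S \ | \ \lambda_s=1 \text{ for } s\in R, \ \lambda_s=0 \text{ for } s\notin T\}.$$
The union $F$ of these cubes is the set of points of $[0,1]^S$ whose support is a clique.

\begin{defi} Let $Y_\Gamma$ be the quotient of
$$\bigsqcup_{R\subseteq T} \ Y_R\times F(R,T)$$
by the following relations. Whenever $R\subseteq R'\subseteq T'\subseteq T$ and $\lambda\in F(R',T')$, the point $(y,\lambda)\in Y_R\times F(R,T)$ is identified with $(y',\lambda)\in Y_{R'}\times F(R',T')$, where $y'$ is the image of $y$.
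\end{defi}

This is a finite piecewise Euclidean complex. Its cells are products of a cell of dimension at most $2$ with a cube of dimension at most $3$. It projects onto $F$, and the fibre over $\lambda$ is $Y_R$ with $R=\{s \ | \ \lambda_s=1\}$.

\begin{lemma} \label{LemPiY} The fundamental group of $Y_\Gamma$ is $A_\Gamma$.
\end{lemma}

\noindent \textbf{Proof:} For a clique $T$, let $Y(T)$ be the preimage of the cube $F(\emptyset,T)$. These subcomplexes cover $Y_\Gamma$, and $Y(T)\cap Y(T')=Y(T\cap T')$. Moving $\lambda$ linearly to the vertex $F(T,T)$ defines a deformation retraction of $Y(T)$ onto $Y_T$. Under these retractions, an inclusion $Y(R)\subseteq Y(T)$ is homotopic to the natural map $Y_R\to Y_T$. The centre of $K$ defines a copy of the contractible complex $F$ in $Y_\Gamma$. It is preserved by the homotopies, and we use it as a base point. By van Kampen's theorem, $\pi_1(Y_\Gamma)$ is the colimit of the groups $A_T$ over the cliques of $\Gamma$. This colimit has the defining presentation of $A_\Gamma$.
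\hfill\(\Box\)

\begin{lemma} \label{LemCurvY} The complex $Y_\Gamma$ is non-positively curved.
\end{lemma}

\noindent \textbf{Proof:} Fix a point $(y,\lambda)$. Let $T$ be the support of $\lambda$ and put $R\coloneqq\{s \ | \ \lambda_s=1\}$, so that $y\in Y_R$. Near this point, the coordinates of $\lambda$ vary independently in three ways:
\\$\bullet$ The coordinates in $T\setminus R$ vary freely.
\\$\bullet$ The coordinates in a set $J\subseteq S\setminus T$ may become positive, provided that $T\cup J$ is a clique.
\\$\bullet$ The coordinates in any set $I\subseteq R$ may become smaller than $1$.

Only the last of these changes the fibre. It becomes $Y_{R\setminus I}$, and the nearby points lie near the preimages of $y$. So the cone over the link of $(y,\lambda)$ is an $\ell^2$-product
$$\R^{T\setminus R}\times X^{\uparrow}\times X^{\downarrow}.$$
Here $X^\uparrow$ is the union of the orthants $[0,\infty)^J$. The space $X^\downarrow$ is glued from the pieces
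$$\Cone\big(Lk_{Y_{R\setminus I}}(y')\big)\times[0,\infty)^I,$$
where $I\subseteq R$ and $y'\in Y_{R\setminus I}$ is a preimage of $y$.

The sets $J$ are the simplices of a flag complex. So $X^\uparrow$ is CAT(0), by Proposition D applied with $C$ a point.

Let now $\Sigma$ be the complex whose vertices are the sheets at $y\in Y_R$, and whose simplices are the sets containing at most one $s$-sheet for each $s\in R$. It is a join of discrete sets, hence flag. Put $C\coloneqq\Cone(Lk_{Y_R}(y))$ and $C_w\coloneqq\Cone(L_w)$. By Lemma \ref{LemSheets}.(3), the pairs $(I,y')$ correspond to the simplices of $\Sigma$, compatibly with faces, and $X^\downarrow=X(\Sigma)$. By Lemma \ref{LemSheets}.(1), Lemma \ref{LemSheets}.(2) and Lemma \ref{LemProj}, the hypotheses of Proposition D hold. So $X^\downarrow$ is CAT(0), and the product of the three factors is CAT(0) too.
\hfill\(\Box\)

\begin{thmB} Let $A_\Gamma$ be an Artin group of large type. Suppose that $\Gamma$ admits a morphism to a simplicial graph containing no $4$-cycle as a subgraph. Then $A_\Gamma$ is the fundamental group of a finite non-positively curved piecewise Euclidean complex of dimension at most $5$. In particular, it is CAT(0).
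\end{thmB}

\noindent \textbf{Proof of Theorem B:} The complex $Y_\Gamma$ has the required properties, by Lemmas \ref{LemPiY} and \ref{LemCurvY}. The group $A_\Gamma$ acts freely, properly and cocompactly on its universal cover, which is CAT(0).
\hfill\(\Box\)

\begin{thebibliography}{CMW19}

\bibitem[BC02]{BC} N. Brady and J. Crisp. Two-dimensional Artin groups with CAT(0) dimension three. \textit{Geom. Dedicata} 94 (2002), 185--214.

\bibitem[BH99]{BH} M. R. Bridson and A. Haefliger. \textit{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BM00]{BM} T. Brady and J. P. McCammond. Three-generator Artin groups of large type are biautomatic. \textit{J. Pure Appl. Algebra} 151 (2000), 1--9.

\bibitem[Bro41]{Bro} R. L. Brooks. On colouring the nodes of a network. \textit{Proc. Cambridge Philos. Soc.} 37 (1941), 194--197.

\bibitem[CD95]{CD} R. Charney and M. W. Davis. Finite $K(\pi,1)$s for Artin groups. In \textit{Prospects in topology}, Ann. of Math. Stud. 138, Princeton University Press, 1995.

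\bibitem[Cha]{Cha} R. Charney. Problems related to Artin groups. Problem list, American Institute of Mathematics.

\bibitem[CMW19]{CMW} R. Charney and R. Morris-Wright. Artin groups of infinite type: trivial centers and acylindrical hyperbolicity. \textit{Proc. Amer. Math. Soc.} 147 (2019).

\bibitem[GP12]{GP} E. Godelle and L. Paris. $K(\pi,1)$ and word problems for infinite type Artin--Tits groups, and applications to virtual braid groups. \textit{Math. Z.} 272 (2012).

\bibitem[Gro87]{Gro} M. Gromov. Hyperbolic groups. In \textit{Essays in group theory}, Springer, 1987, 75--263.

\bibitem[Hae22]{Hae} T. Haettel. XXL type Artin groups are CAT(0) and acylindrically hyperbolic. \textit{Ann. Inst. Fourier} 72 (2022). arXiv:1905.11032.

\bibitem[HH23]{HH} T. Haettel and J. Huang. New Garside structures and applications to Artin groups. arXiv:2305.11622.

\bibitem[HO20]{HO} J. Huang and D. Osajda. Large-type Artin groups are systolic. \textit{Proc. Lond. Math. Soc.} 120 (2020). arXiv:1706.05473.

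\bibitem[Ope26]{Ope} OpenAI. An Artin group with no geometric CAT(0) action. Preprint, September 2026, \url{github.com/openai/math}.

\end{thebibliography}

\end{document}
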